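\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\begin{document}

\title{Additive functionals and Krylov's estimates for measures under the $G$-expectation framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we first determine the quasi-continuous additive functionals of a non-degenerate $G$-Brownian motion in any dimension, and we show that the increasing ones are determined by their Revuz measures. Then we characterize the measures which, after multiplication by a positive density, satisfy Krylov's estimate for all uniformly elliptic It\^o processes. They are exactly the measures that are absolutely continuous with respect to the Hessian of a function of bounded Hessian, whatever the ellipticity constants. As an application, we obtain a necessary and sufficient condition for a Lipschitz hypersurface to be charged by a Revuz measure. It can fail on a $C^1$ curve.
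\end{abstract}

\textbf{MSC-classification}: 60G65, 60J55, 60H30, 35J60, 26B30

\section{Introduction}

Peng's $G$-expectation $\E$ (see \cite{Peng}) describes a noise $B$, the $G$-Brownian motion, whose covariance $\hat a_t=d\langle B\rangle_t/dt$ is only known to lie in a set $\Gamma$ of matrices. Denis, Hu and Peng \cite{DHP} showed that the elements of the basic spaces $L^p_G(\Omega)$ are quasi-continuous, and this is a real restriction. Hu, Wang and Zheng \cite{HWZ} studied which irregular functionals satisfy it. In particular, they deduced from Krylov's estimates that $(\varphi(B_t))_{t\le T}$ is $G$-integrable for every Borel function $\varphi$ of polynomial growth. Hence its integrals against $dt$, $d\langle B\rangle$ and $dB$ are quasi-continuous.

These integrals are additive functionals: the increment over a time interval depends only on the path in that interval. For classical Brownian motion such functionals are well understood, by the work of McKean and Tanaka \cite{MT}, Wentzell \cite{We}, Tanaka \cite{Ta}, Revuz \cite{Re} and Oshima and Yamada \cite{OY}. The increasing ones correspond to measures, and every Radon measure which charges no polar set occurs. Under the $G$-expectation, Lin \cite{Lin} and Liu \cite{Liu} constructed one-dimensional local times, and Ren and Yang \cite{RY} studied the path independence of functionals given in integral form. For It\^o processes, Dokuchaev \cite{Do} constructed local times on regular surfaces. To our knowledge, neither the general form of a quasi-continuous additive functional nor the class of measures that occur was known. This paper treats both questions.

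We first prove that, for every non-degenerate $G$, each additive functional which is continuous in $L^p_G(\Omega)$ for some $p>1$ has the form
\[
A_t=w(t,B_t)+\int_0^tz(s,B_s)\,dB_s+\int_0^t\big(f(s,B_s)+\text{tr}[h(s,B_s)\hat a_s]\big)ds
\]
with Borel functions $w,z,f,h$ (Theorem \ref{rep}). If $A$ is increasing, then it is determined by its classical Revuz measures $\nu_a$ under the constant covariances $a\in\Gamma$. If moreover $A$ is time-homogeneous and $\Gamma$ spans the symmetric matrices, then the singular part of $\nu_a$ is $(\bn^\top a\bn)\sigma$, where $\bn\bn^\top\sigma$ is the singular part of a Hessian (Theorem \ref{revuz}).

We then ask which measures $\mu$ can replace the function $\varphi$ in Krylov's estimate. Let $\mu_\varepsilon$ denote a mollification of $\mu$. Under the same spanning condition, Theorem \ref{main} shows that
\[
\sup_{\varepsilon}\E\Big[\int_0^T(\theta\mu)_\varepsilon(B_t)\,dt\Big]<\infty\ \text{ for some }\theta>0
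\quad\Longleftrightarrow\quad
\mu\ll|D^2w|\ \text{ for some }w\in BH,
\]
where $BH$ is the class of functions whose Hessian is a Radon measure. These are also exactly the measures that are absolutely continuous with respect to a Revuz measure. So the answer is the same for arbitrarily small and arbitrarily large uncertainty, and it is very different from the classical one. A set of Hausdorff dimension $d$ may carry no such measure. On a Lipschitz graph, where Brownian motion always has a local time \cite{BBB}, the surface measure qualifies exactly where the flatness numbers of the graph satisfy a Dini condition (Theorem \ref{surface}).

Several ingredients are borrowed. The decomposition of a Revuz measure into an integrable part and an exact part is modelled on Boccardo, Gallou\"et and Orsina \cite{BGO}. The implication from left to right rests on the fact that supersolutions of the Bellman equation have measures as Hessians. For Pucci's operator this is in Dong and Kitano \cite{DK}, who also construct largest subsolutions for measure data. The main difficulty is the converse, since the Hessian of a function in $BH$ has no sign. We combine the doubling property of Green functions \cite{Ba,FS} and Alberti's rank-one theorem \cite{Al} with a stopping construction adapted to the level sets of $\nabla w$.

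The plan is the following. Section 2 collects the results that we quote. In section 3, we prove the representation theorem and study the Revuz measures. In section 4, we characterize the measures satisfying Krylov's estimate and consider hypersurfaces.

\section{Preliminaries}

Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to\R^d$ with $\omega_0=0$, under locally uniform convergence. We fix $T>0$ and use the following notation.
\begin{itemize}
\item $B_t(\omega)=\omega_t$, $\cF_{s,t}=\sigma(B_r:s\le r\le t)$ and $\cF_t=\cF_{0,t}$.
\item $Q=(0,T)\times\R^d$, $U(x,r)$ is an open ball, and $\cH$ is the $(d-1)$-dimensional Hausdorff measure.
\item $\mathbb S(d)$ is the space of symmetric matrices, $a:b=\text{tr}[ab]$, $L_a=\frac12a:D^2$, and $\Gamma_\kappa=\{a\in\mathbb S(d):\kappa I\le a\le\kappa^{-1}I\}$ for $0<\kappa<1$.
\item $\eta$ is a smooth, radial, radially non-increasing probability density which is positive exactly on $U(0,1)$. We put $\eta_s=s^{-d}\eta(\cdot/s)$ and $\mu_\varepsilon=\mu*\eta_\varepsilon$ for $0<\varepsilon<1$.
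\end{itemize}

Let $\Gamma$ be a non-empty closed convex subset of some $\Gamma_\kappa$, and let $G(b)=\frac12\max_{a\in\Gamma}a:b$. Denote by $\cP$ the set of laws under which $B$ is a martingale with $d\langle B\rangle_t=\hat a_tdt$ and $\hat a_t\in\Gamma$. Put $\E[\xi]=\sup_{P\in\cP}E_P[\xi]$ and $\|\xi\|_p=\E[|\xi|^p]^{1/p}$. A property holds q.s.\ if it holds a.s.\ under every $P\in\cP$. The space $L^p_G(\Omega)$ is the $\|\cdot\|_p$-closure of the bounded Lipschitz cylinder functions. The space $H^p_G(0,T)$ is the closure of the adapted step processes built from such functions under $\|(\int_0^T|Z_t|^2dt)^{1/2}\|_p$.

For $a\in\Gamma$, let $P_a$ be the law of Brownian motion with covariance $a$, and $E_a$ its expectation. We write $P\in\cP_0$ if there are $0=t_0<\dots<t_k<t_{k+1}=\infty$ such that $\hat a$ is equal on $(t_i,t_{i+1})$ to an $\cF_{t_i}$-measurable matrix with finitely many values in $\Gamma$. Under such a law $B_t$ has a density for each $t>0$.

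\begin{theorem}[\cite{DHP,DNS}]\label{known}
On $L^1_G(\Omega)$, $\E$ is the $G$-expectation and $\E[\xi]=\sup_{P\in\cP_0}E_P[\xi]$. A Borel function $\xi$ is in $L^p_G(\Omega)$ if and only if it has a quasi-continuous version and $\E[|\xi|^pI_{\{|\xi|>N\}}]\to0$ as $N\to\infty$.
\end{theorem}

The formula with $\cP_0$ is the control representation of \cite{DHP}, restricted to the dense set of step controls with finitely many values. For $\xi\in L^1_G(\Omega)$, the map $P\mapsto E_P[\xi]$ is weakly continuous on $\cP$, and the conditional $G$-expectation $\E_t[\xi]$ is a supermartingale under every $P\in\cP$ (see \cite{STZ}). By Krylov's estimate \cite{Kr1,HWZ}, the process $(t,B_t)$ q.s.\ spends no time in a given Lebesgue null set.

We need the following consequence of the Evans--Krylov theorem.

\begin{theorem}[\cite{Kr1,Kr2}]\label{EK}
For $f\in C_c^\infty(Q)$ and $h\in C_c^\infty(Q;\mathbb S(d))$, the equation
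\begin{equation}\label{hjb}
\partial_tu+G(D^2u-2h)=f,\qquad u(T,\cdot)=0
\end{equation}
has a solution such that $u,\partial_tu,\nabla u,D^2u$ are bounded and continuous. For $f\in C_c^\infty(\R^d)$, the function $u(x)=\E[\int_0^\infty e^{-t}f(x+B_t)dt]$ is a $C^2$ solution of $u-G(D^2u)=f$ which vanishes at infinity.
\end{theorem}

Let $BH$ be the set of $w\in L^1_{loc}(\R^d)$ such that $D^2w$ is a Radon measure. Then $\nabla w\in BV_{loc}$. We denote by $D^2_sw$ the part of $D^2w$ which is singular with respect to Lebesgue measure.

\begin{theorem}[\cite{Al,AFP}]\label{BV}
Let $w\in BH$ and $v\in BV_{loc}(\R^d)$.
\begin{description}
\item[(i)] $D^2_sw=\pm\bn\bn^\top|D^2_sw|$, with a Borel unit vector field $\bn$ and a Borel sign.
\item[(ii)] For a.e.\ $t$, the reduced boundary $\Sigma_t$ of $\{v>t\}$ is covered, up to an $\cH$-null set, by countably many $C^1$ hypersurfaces, and $dDv/d|Dv|$ is normal to it $\cH$-a.e. Moreover, $|Dv|(E)=\int\cH(E\cap\Sigma_t)dt$ for Borel sets $E$.
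\item[(iii)] On a Lipschitz graph with unit normal $\bn$, $v$ has one-sided limits $v^\pm$ in the mean at $\cH$-a.e.\ point, and $Dv=(v^+-v^-)\bn\,\cH$ there.
\end{description}
\end{theorem}

\begin{theorem}[\cite{Yan}]\label{yan}
Let $\lambda$ be a finite measure and let $\cM\subset L^1_+(\lambda)$ be convex. If $\sup_{m\in\cM}\lambda(m>N)\to0$ as $N\to\infty$, then there is a bounded Borel function $\theta>0$ with $\sup_{m\in\cM}\int m\theta\,d\lambda<\infty$.
\end{theorem}

Finally, every closed set $F$ in a Euclidean space has a \emph{regularized distance} $s$ (see \cite[Chapter VI]{St}). It is comparable to $\text{dist}(\cdot,F)$, it is smooth outside $F$, and $|\nabla s|+s|D^2s|\le C$ there. The constants depend only on the dimension.

\section{Quasi-continuous additive functionals}

\begin{definition}
For $p>1$, $\cA^p$ is the space of continuous maps $A:[0,T]\to L^p_G(\Omega)$ with $A_0=0$ such that, for all $s\le t$, $A_t-A_s$ is q.s.\ equal to an $\cF_{s,t}$-measurable function. We put $\|A\|_p=\sup_t\|A_t\|_p$. We call $A$ increasing if $A_s\le A_t$ q.s.\ for $s\le t$.
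\end{definition}

A convergent sequence in $L^p_G(\Omega)$ has a q.s.\ convergent subsequence. So the elements with an $\cF_{s,t}$-measurable version form a closed subspace, and $\cA^p$ is a Banach space. We write
\[
I(z,f,h)_t=\int_0^tz(r,B_r)\,dB_r+\int_0^t\big(f(r,B_r)+h(r,B_r):\hat a_r\big)dr,
\]
and we call this functional \emph{smooth} if $z,f,h$ are in $C_c^\infty(Q)$.

Let $A\in\cA^p$ and $a\in\Gamma$. By the Markov property of $P_a$,
\begin{equation}\label{pot}
\begin{split}
E_a[A_T-A_t\,|\,\cF_t]&=\phi_a(t,B_t),\\
E_a[(A_T-A_t)(B_T-B_t)\,|\,\cF_t]&=\psi_a(t,B_t)
\end{split}
\end{equation}
for some $\phi_a,\psi_a\in L^1_{loc}(Q)$, which depend linearly and continuously on $A$. We call them the potentials of $A$, and we define the distribution
\[
\nu_a=-(\partial_t+L_a)\phi_a\quad\text{on }Q.
\]
For $A=I(z,f,h)$ with bounded continuous coefficients we have $\nu_a=f+h:a$. For increasing $A$, $\nu_a$ is the usual space-time Revuz measure of $A$ under $P_a$.

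\subsection{Approximation by smooth functionals}

We shall mollify a functional by translating the path in space and time. Fix $\delta>0$ and set
\[
(\Theta_{\tau,y}\omega)_r=\omega_{\tau+r}-\omega_\tau+\frac{r\wedge\delta}{\delta}(y+\omega_\tau).
\]
Thus $\Theta_{0,0}$ is the identity and $(\Theta_{\tau,y}\omega)_r=y+\omega_{\tau+r}$ for $r\ge\delta$.

\begin{lemma}\label{shift}
Let $1<q<p$. There is $\tau_0\in(0,\delta/2)$ such that $(\tau,y,\xi)\mapsto\xi\circ\Theta_{\tau,y}$ is continuous from $[0,\tau_0]\times\overline U(0,1)\times L^p_G(\Omega)$ to $L^q_G(\Omega)$.
\end{lemma}

\begin{proof}
Fix $P\in\cP$, put $v=y+B_\tau$, and let $Z$ be the stochastic exponential of $-\delta^{-1}\int_\tau^{\tau+\delta}\hat a_r^{-1}v\,dB_r$. By Girsanov's theorem, the law of $\Theta_{\tau,y}$ under $Z\cdot P$ belongs to $\cP$. With $\alpha=q/(p-q)$, H\"older's inequality gives, for every Borel $\xi$,
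\[
E_P[|\xi\circ\Theta_{\tau,y}|^q]\le\|\xi\|_p^q\,E_P[Z^{-\alpha}]^{1-q/p}.
\]
We have $E_P[Z^{-\alpha}]\le E_P[\exp(C_\alpha|v|^2/\delta)]$. Since $B_\tau$ has Gaussian tails with variance of order $\tau$, this is bounded uniformly in $P$, $|y|\le1$ and $\tau\le\tau_0$ if $\tau_0$ is small. So the operators are uniformly bounded. Continuity is clear for Lipschitz cylinder functions, and it follows in general by density.
\end{proof}

Suppose that $A\in\cA^p$ is constant on $[0,\delta]$ and on $[T-\delta,T]$, and put $A_t=0$ for $t<0$. For $\rho\in C_c^\infty((0,\tau_0)\times U(0,1))$ and a distribution $u$ on $Q$, define
\begin{align*}
A^\rho_t&=\int\rho(\tau,y)\,A_{t-\tau}\circ\Theta_{\tau,y}\,d\tau dy,\\
u^\rho(t,x)&=\int\rho(\tau,y)\,u(t-\tau,x+y)\,d\tau dy.
\end{align*}
The first integral is a Bochner integral in $L^q_G(\Omega)$, and $u^\rho$ is smooth on $[\tau_0,T]\times\R^d$. The increments of $A$ depend only on the path after time $\delta$. Hence $A^\rho\in\cA^q$, and $A^\rho$ is constant on $[0,\delta]$ and on $[T-\delta/2,T]$. Let $\chi_k=\chi(\cdot/k)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ on $U(0,1)$.

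\begin{lemma}\label{moll}
There are smooth functions $z,f,h$, vanishing for $t$ near $0$ and $T$, such that
\[
\lim_{k\to\infty}\|A^\rho-I(\chi_kz,\chi_kf,\chi_kh)\|_{q'}=0\quad\text{for }1<q'<q.
\]
Moreover, $f+h:a=\nu_a^\rho$ for $t\ge\tau_0$ and $a\in\Gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1: constant covariance.} Fix $a\in\Gamma$. By the invariance of Brownian motion under translations in space and time, the potentials of $A^\rho$ for $t\ge\tau_0$ are $\phi_a^\rho$ and $\psi_a^\rho$. For $\psi_a$ we use here that $B_T$ in (\ref{pot}) may be replaced by $B_{T'}$ whenever the functional is constant after $T'\ge t$. Set
\[
g^a=\nu_a^\rho=-\phi_a^{\rho'},\qquad\text{where }\rho'=(\partial_\tau+L_a)\rho.
\]
Let $P\in\cP_0$, and let $P'$ agree with $P$ on $\cF_t$ and have covariance $a$ after time $t$. Since $B_t$ has a density under $P$, we have $g^a(t,B_t)=-E_{P'}[A_T^{\rho'}-A_t^{\rho'}|\cF_t]$. Therefore
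\begin{equation}\label{gbound}
\sup_{P\in\cP_0}\ \sup_{\tau_0\le t\le T}E_P[|g^a(t,B_t)|^q]<\infty.
\end{equation}
The same bound holds for $\phi_a^\rho$ and $\nabla\phi_a^\rho$. Applying It\^o's formula to $\chi_k\phi_a^\rho$ and letting $k\to\infty$, we see that $\phi_a^\rho(t,B_t)+\int_{\tau_0}^tg^a(r,B_r)dr$ is a $P_a$-martingale.

By the martingale representation theorem under $P_a$,
\[
A^\rho_t+\phi_a^\rho(t,B_t)=E_a[A^\rho_T|\cF_t]=E_a[A_T^\rho]+\int_0^tZ_rdB_r.
\]
Hence $\psi_a^\rho(t,B_t)=E_a[\int_t^TaZ_rdr|\cF_t]$, and It\^o's formula gives $aZ_r=-(\partial_t+L_a)\psi_a^\rho(r,B_r)$. With the smooth function $z^a=-a^{-1}(\partial_t+L_a)\psi_a^\rho-\nabla\phi_a^\rho$, we obtain
\[
dA^\rho_t=z^a(t,B_t)dB_t+g^a(t,B_t)dt\quad\text{on }[\tau_0,T],\ P_a\text{-a.s.},
\]
and the stochastic integral is a true martingale. The functions $z^a,g^a$ vanish on the time intervals where $A^\rho$ is constant, and we extend them by $0$ to $t<\tau_0$.

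\emph{Step 2: laws in $\cP_0$.} Let $P\in\cP_0$. On the event that $\hat a=a$ on $(t_i,t_{i+1})$, the path on $[t_i,t_{i+1}]$ is, given $\cF_{t_i}$, a Brownian motion with covariance $a$. The law of its starting point is absolutely continuous with respect to that under $P_a$. Since the increments of $A^\rho$ depend only on this piece of the path, Step 1 gives
\begin{equation}\label{patch}
A^\rho_t=\int_0^tz^{\hat a_r}(r,B_r)dB_r+\int_0^tg^{\hat a_r}(r,B_r)dr,\quad P\text{-a.s.}
\end{equation}
For the same reason the stochastic integral, which is integrable by (\ref{gbound}), is a $P$-martingale.

\emph{Step 3: dependence on $a$.} Let $a=\alpha a'+(1-\alpha)a''$ with $a',a''\in\Gamma$ and $0<\alpha<1$. For $r\le T$, let $a_n(r)$ be $a'$ on the first fraction $\alpha$ of each interval $[j/n,(j+1)/n)$ and $a''$ on the rest. Put $a_n(r)=a$ for $r>T$. The corresponding laws $P_n\in\cP_0$ converge weakly to $P_a$.

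Set $R=A^\rho-I(z^a,g^a,0)$. The random variable $|A^\rho_t-I(\chi_kz^a,\chi_kg^a,0)_t|\wedge1$ is in $L^1_G(\Omega)$, so its $P_n$-mean converges to its $P_a$-mean. The latter is at most $P_a(\sup_{r\le T}|B_r|\ge k)$. Since $k$ is arbitrary, $R_t\to0$ in $P_n$-probability for each $t$. By (\ref{patch}), under $P_n$ we have $R=M^n+V^n$, where
\[
M^n_t=\int_0^t(z^{a_n(r)}-z^a)(r,B_r)dB_r,\qquad V^n_t=\int_0^t(g^{a_n(r)}-g^a)(r,B_r)dr.
\]
The integrands are locally bounded, uniformly in $n$. So the laws of $R$ are tight, and $\sup_t|R_t|\to0$ in probability. Then $\langle M^n\rangle_T=R_T^2-2\int_0^TR\,dR\to0$, and hence $V^n_t\to0$, in probability.

As functions of the path, $\int_0^T|z^{a_n(r)}-z^a|^2(r,B_r)dr$ and $V^n_t$ converge uniformly on compact subsets of $\Omega$ to
\begin{gather*}
\int_0^T\big(\alpha|z^{a'}-z^a|^2+(1-\alpha)|z^{a''}-z^a|^2\big)(r,B_r)dr,\\
\int_0^t\big(\alpha g^{a'}+(1-\alpha)g^{a''}-g^a\big)(r,B_r)dr.
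\end{gather*}
These limits therefore vanish $P_a$-a.s. By continuity of the coefficients, $z^a=z$ does not depend on $a$ and $g^a$ is affine in $a$. Thus $g^a=f+h:a$, where $f$ and the entries of $h$ are linear combinations of finitely many $g^{a_j}$, $a_j\in\Gamma$.

\emph{Step 4.} By (\ref{gbound}), (\ref{patch}) and the inequalities of Doob and Burkholder, the random variable
\[
\Big(\int_0^T|z(r,B_r)|^2dr\Big)^{1/2}+\int_0^T(|f|+|h|)(r,B_r)dr
\]
is bounded in $L^q(P)$, uniformly in $P\in\cP_0$. Also $P(\sup_{r\le T}|B_r|\ge k)\to0$ uniformly in $P$. By the inequalities of Burkholder and H\"older, $A^\rho_t-I(\chi_kz,\chi_kf,\chi_kh)_t\to0$ in $L^{q'}(P)$, uniformly in $t$ and $P\in\cP_0$. This difference is in $L^{q'}_G(\Omega)$, so Theorem \ref{known} completes the proof.
\end{proof}

\begin{proposition}\label{dense}
Let $1<q<p$. Every $A\in\cA^p$ is a limit in $\cA^q$ of smooth functionals.
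\end{proposition}

\begin{proof}
The truncations $\tilde A_t=A_{(t\vee\delta)\wedge(T-\delta)}-A_\delta$ converge to $A$ in $\cA^p$ as $\delta\to0$. Take $q<q_1<p$. By Lemma \ref{shift}, $\tilde A^\rho\to\tilde A$ in $\cA^{q_1}$ when $\rho$ runs through probability densities whose supports shrink to the origin. It remains to apply Lemma \ref{moll}.
\end{proof}

\subsection{The representation theorem}

If a smooth functional is small, its coefficients need not be small. The next lemma shows that the two integrals become small separately once a function of $(t,B_t)$ is subtracted. The estimate is a case of Song's estimates for $G$-martingales \cite{Song}.

\begin{lemma}\label{split}
Let $1<q<p$, let $A=I(z,f,h)$ be smooth and let $u$ solve \eqref{hjb}. Then $k^a:=f+h:a-(\partial_t+L_a)u\ge0$ for all $a\in\Gamma$, $u(0,0)=\E[-A_T]$, and
\[
A_t=u(t,B_t)-u(0,0)+\int_0^t(z-\nabla u)(r,B_r)dB_r+K_t,
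\]
where $K_t=\int_0^tk^{\hat a_r}(r,B_r)dr$. Moreover,
\[
\sup_t\|u(t,B_t)\|_q+\|(z-\nabla u)(\cdot,B_\cdot)\|_{H^q_G}+\|K_T\|_q\le C(p,q,\Gamma)\|A\|_p.
\]
\end{lemma}

\begin{proof}
The decomposition is It\^o's formula. With $b=D^2u-2h$ we have $k^a=G(b)-\frac12a:b\ge0$, and $-K$ is a $G$-martingale by \cite{Peng}. Hence $Y_t:=u(t,B_t)-A_t=\E_t[-A_T]$.

Fix $P\in\cP$ and put $Y^*=\sup_t|Y_t|$. Since $|Y_t|^p$ is dominated by the supermartingale $\E_t[|A_T|^p]$, we have $P(Y^*>N)\le N^{-p}\|A_T\|_p^p$. So $\|Y^*\|_{L^q(P)}\le C\|A\|_p$. As $E_P[K_T-K_t|\cF_t]\le2E_P[Y^*|\cF_t]$, Garsia's lemma gives $\|K_T\|_{L^q(P)}\le2q\|Y^*\|_{L^q(P)}$. Burkholder's inequality bounds the remaining term.
\end{proof}

\begin{theorem}\label{rep}
Let $1<q<p$ and $A\in\cA^p$. There are Borel functions $w,z,f,h$ such that, for every $t\in[0,T]$, q.s.,
\begin{equation}\label{repr}
A_t=w(t,B_t)+\int_0^tz(r,B_r)\,dB_r+\int_0^t\big(f(r,B_r)+h(r,B_r):\hat a_r\big)dr.
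\end{equation}
Here $w,f,h\in L^1_{loc}(Q)$, $z(\cdot,B_\cdot)\in H^q_G(0,T)$, $f+h:a\ge0$ for all $a\in\Gamma$, and each of the three terms belongs to $\cA^q$. Moreover,
\begin{equation}\label{nu}
\nu_a=(\partial_t+L_a)w+f+h:a\quad\text{for all }a\in\Gamma.
\end{equation}
\end{theorem}

\begin{proof}
Take $q<q_1<p$. By Proposition \ref{dense}, $A=\sum_nA^n$ with smooth $A^n=I(z_n,f_n,h_n)$ and $\sum_n\|A^n\|_{q_1}<\infty$. Let $u_n,k_n^a,K^n$ be given by Lemma \ref{split}. The series
\[
\sum_n\big(u_n(\cdot,B_\cdot)-u_n(0,0)\big),\qquad\sum_n(z_n-\nabla u_n)(\cdot,B_\cdot),\qquad\sum_nK^n
\]
converge absolutely in $\cA^q$, $H^q_G(0,T)$ and $\cA^q$ respectively.

Define $w=\sum_n(u_n-u_n(0,0))$ and $z=\sum_n(z_n-\nabla u_n)$ at the points where the respective series converges absolutely, and as $0$ elsewhere. Under every $P\in\cP$, the first series converges absolutely at $(t,B_t)$ a.s.\ for each $t$, and the second one does so $dt\times dP$-a.e. So the first two sums above are $w(\cdot,B_\cdot)$ and $z(\cdot,B_\cdot)$. The heat kernel is locally bounded below on $Q$, so the series for $w$ also converges in $L^1_{loc}(Q)$.

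Put $k^a=\sum_nk_n^a\in[0,\infty]$. By monotone convergence, $\sum_nK^n_t=\int_0^tk^{\hat a_r}(r,B_r)dr$. Taking expectations under $P_a$ shows that $k^a\in L^1_{loc}(Q)$ for each $a$. Choose $a_0,\dots,a_l\in\Gamma$ forming an affine basis of the affine hull of $\Gamma$. Outside one Lebesgue null set all the $k^{a_j}$ are finite. There $k^a$ is finite and affine in $a\in\Gamma$, so $k^a=f+h:a$ with $f,h\in L^1_{loc}(Q)$. We set $f=0$ and $h=0$ on the null set, which does not change the integral by Krylov's estimate. This proves (\ref{repr}). Summing the identities $f_n+h_n:a=(\partial_t+L_a)u_n+k_n^a$ gives (\ref{nu}).
\end{proof}

\begin{remark}{\upshape
The decomposition theorem for $G$-martingales \cite{STZ,Song} produces an increasing process with no explicit form; in \cite{PSZ} an explicit form is obtained under a stronger norm. Theorem \ref{rep} does not concern that particular decomposition. It says that, for an additive functional, $w$ can be chosen so that the increasing part has a density which is a function of $(t,B_t,\hat a_t)$, affine in $\hat a_t$. The representation is not unique.}
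\end{remark}

\subsection{Revuz measures}

We call $A$ \emph{homogeneous} if no $\nu_a$ depends on $t$, and we then regard $\nu_a$ as a distribution on $\R^d$. We shall use the following assumption.
\begin{description}
\item[(H)] The linear span of $\Gamma$ is $\mathbb S(d)$.
\end{description}
It always holds if $d=1$. It holds for $\Gamma=\{a:\underline\sigma^2I\le a\le\bar\sigma^2I\}$ whenever $\underline\sigma<\bar\sigma$.

\begin{theorem}\label{revuz}
Let $A\in\cA^p$ be increasing.
\begin{description}
\item[(i)] The $\nu_a$ are nonnegative Radon measures, affine in $a$, and they determine $A$. More precisely, for $0<s<t<T$,
\[
A_t-A_s=\lim_\rho\int_s^t\nu^\rho_{\hat a_r}(r,B_r)\,dr\quad\text{in }L^1_G(\Omega),
\]
where $\rho$ runs through probability densities as above whose supports shrink to the origin.
\item[(ii)] If \emph{(H)} holds and $A$ is homogeneous, then
\[
\nu_a=(f+h:a)\,dx+(\bn^\top a\bn)\,\sigma\quad\text{for all }a\in\Gamma.
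\]
Here $f,h\in L^1_{loc}(\R^d)$, $\sigma\ge0$, $|\bn|=1$, and $\bn\bn^\top\sigma=D^2_sw$ for some $w\in BH$.
\end{description}
\end{theorem}

\begin{proof}
(i) Affinity follows from (\ref{nu}). Take $\delta$ with $2\delta<s<t<T-\delta$, and let $\tilde A$ be the truncation used in Proposition \ref{dense}. On $(\delta,T-\delta)\times\R^d$, the potentials $\phi_a$ of $A$ and $\tilde A$ differ by a solution of $(\partial_t+L_a)\phi=0$. So the two functionals have the same $\nu_a$ there. Since $\tilde A^\rho$ is increasing, Lemma \ref{moll} holds for it with $z=0$ and $f+h:a\ge0$. Thus $\nu_a^\rho\ge0$ on $[s,t]\times\R^d$ and $\tilde A^\rho_t-\tilde A^\rho_s=\int_s^t\nu_{\hat a_r}^\rho(r,B_r)dr$. We conclude by letting $\tilde A^\rho\to\tilde A$.

(ii) Integrate (\ref{nu}) in $t$ against a probability density $\vartheta\in C_c^\infty(0,T)$. This gives $\nu_a=L_a\bar w+g^a$ with $\bar w,g^a\in L^1_{loc}(\R^d)$. So $a:D^2\bar w$ is a measure for every $a\in\Gamma$, and $\bar w\in BH$ by (H). With $w=\bar w/2$, the singular part of $\nu_a$ is $a:D^2_sw$. Now apply Theorem \ref{BV}(i). The sign is positive because $\nu_a\ge0$.
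\end{proof}

\begin{corollary}
Let $d=1$ and let $\mathsf L^x_t$ be the local time of $B$ with respect to $d\langle B\rangle$. For every increasing homogeneous $A\in\cA^p$, there are $f\in L^1_{loc}(\R)$ and a signed Radon measure $\mu$ such that
\[
A_t=\int_0^tf(B_r)dr+\int_{\R}\mathsf L_t^x\,\mu(dx)\quad\text{q.s.}
\]
\end{corollary}

\begin{proof}
By Theorem \ref{revuz}(ii), $\nu_a=f\,dx+a\mu$. Under each $P\in\cP$, $\mathsf L^x_t$ is continuous and compactly supported in $x$, and $dr\le C\,d\langle B\rangle_r$. The occupation formula therefore identifies the limit in Theorem \ref{revuz}(i). The endpoints $0$ and $T$ are reached by continuity.
\end{proof}

The next result shows that the functions in the $dt$-integrals of \cite{HWZ} cannot be replaced by any singular measure.

\begin{corollary}
Suppose that $\Gamma$ has an interior point, and let $\mu$ be a finite measure on $\R^d$. If $\int_0^\cdot\mu_\varepsilon(B_r)dr$ converges in $\cA^p$ as $\varepsilon\to0$, for some $p>1$, then $\mu\ll dx$.
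\end{corollary}

\begin{proof}
The limit is increasing and has $\nu_a=\mu$ for all $a$. Comparing $a$ and $a+\alpha I$ in Theorem \ref{revuz}(ii), for an interior point $a$ and small $\alpha>0$, we get $\sigma=0$.
\end{proof}

\section{Krylov's estimates for measures}

\begin{definition}
A Radon measure $\mu\ge0$ on $\R^d$ is called admissible if $\mu\ll|D^2w|$ for some $w\in BH$.
\end{definition}

It is enough that $\mu\ll dx+|D^2w|$. Indeed, $dx+|D^2w|\ll|D^2(w+\alpha|x|^2)|$ for all but countably many $\alpha\in\R$. So the measures $\nu_a$ in Theorem \ref{revuz}(ii) are admissible. In this section we prove a converse.

\subsection{Green functions and singular Hessians}

In this subsection, $\kappa\in(0,1)$ is fixed, and $c,C$ denote positive constants which depend only on $d$ and $\kappa$. Let $\cM$ be the set of continuous probability densities $m$ on $\R^d$ such that
\begin{equation}\label{adj}
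\int(\varphi-L_{a(x)}\varphi)\,m\,dx=\int\varphi\,d\pi\quad\text{for all }\varphi\in C_c^2(\R^d),
\end{equation}
for some Borel map $a:\R^d\to\Gamma_\kappa$ and some probability measure $\pi$ on $\overline U(0,1)$. This set is convex, and it contains the mollified Green functions of all martingales starting at $0$ with covariance in $\Gamma_\kappa$. We denote by $m(x,r)$ the mean of $m$ over $U(x,r)$, and we put $m(x,0)=m(x)$.

Part (i) of the next lemma is the classical doubling property \cite{Ba,FS}.

\begin{lemma}\label{doub}
Let $m\in\cM$ and $0<r\le1$.
\begin{description}
\item[(i)] $m(x,2r)\le Cm(x,r)$.
\item[(ii)] There is $y\in\overline U(x,r)$ with $m(y,s)\ge c\,m(x,r)$ for all $0<s\le r$.
\end{description}
\end{lemma}

\begin{proof}
(i) Put $\zeta=|y-x|/(3r)$ and $\varphi(y)=(1-\zeta^2)_+^j$ with $j\ge3$. For $\zeta<1$ and $a\in\Gamma_\kappa$,
\[
9r^2(L_a\varphi-\varphi)\ge(1-\zeta^2)^{j-2}\big(2j(j-1)\kappa\zeta^2-jd\kappa^{-1}-9\big).
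\]
For large $j$ the last factor is at least $1$ when $\zeta\ge1/3$. Since $\int(L_a\varphi-\varphi)m\,dx\le0$, the mass of $m$ in $U(x,2r)\setminus U(x,r)$ is at most $C$ times its mass in $U(x,r)$.

(ii) By (i), the mean of $m$ over a cube with centre $x$ and diameter $r$ is at least $c\,m(x,r)$. Choose nested dyadic subcubes, one in each generation, with non-decreasing means, and let $y$ be their common point.
\end{proof}

By (i), the means of $m$ over two small balls are comparable if their radii are comparable and their distance is at most a fixed multiple of the radii. For a function $\delta\ge0$ on $\R^d$ we write
\[
m_\delta(y)=m(y,\delta(y)).
\]

\begin{lemma}\label{var}
Let $w\in BH$ have compact support, disjoint from $\overline U(0,2)$. Suppose that $D^2w=-\bn\bn^\top\lambda+R$, where $|\bn|=1$, and $\lambda\ge0$ and $R$ are finite measures with compact support. Then, for $m\in\cM$ and every $2$-Lipschitz function $\delta:\R^d\to[0,1/2]$,
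\[
\int m_\delta\,dy\le C,\qquad\int m_\delta\,d\lambda\le C\int m_\delta\,d|R|+C\int m_\delta|w|\,dy.
\]
\end{lemma}

\begin{proof}
By adding to $\delta$ a constant which tends to $0$, we may assume $0<\delta\le1$. Let $s(x)$ be $\epsilon$ times the regularized distance from $(x,0)$ to the graph of $\delta$ in $\R^{d+1}$. The constant $\epsilon=\epsilon(d,\kappa)$ will be small. Then $s$ is smooth, $c\epsilon\delta\le s\le\delta/2$, and $|\nabla s|+s|D^2s|\le C\epsilon\le1/2$. Set
\[
W(x,s)=w*\eta_s(x),\qquad\tilde w(x)=W(x,s(x)).
\]

Let $\Psi(y)=\int_{|y|}^\infty r\eta(r)dr$, where $\eta(r)$ is the radial profile, and let $\Psi_s=s^{-d}\Psi(\cdot/s)$. Then $\nabla\Psi=-y\eta$ and $0\le\Psi\le\eta$. A direct computation gives $\partial_s\eta_s=s\Delta(\Psi_s)$, so $\partial_sW=s\,(\Delta w)*\Psi_s$. Since $\Psi$ and $|\nabla\Psi|$ are both at most $\eta$,
\[
s^{-1}|\partial_sW|+|\nabla\partial_sW|+|\partial_s^2W|\le C\,|D^2w|*\eta_s.
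\]
By the chain rule,
\[
\big|D^2\tilde w(x)-(D^2w)*\eta_{s(x)}(x)\big|\le C\epsilon\,|D^2w|*\eta_{s(x)}(x).
\]
For small $\epsilon$ it follows that, for all $a\in\Gamma_\kappa$,
\[
(\tilde w-L_a\tilde w)(x)\ge\Big(\frac\kappa4\lambda-C|R|-|w|\,dy\Big)*\eta_{s(x)}(x).
\]
The function $\tilde w$ is in $C_c^\infty(\R^d)$ and vanishes on $\overline U(0,1)$. So (\ref{adj}) and Fubini's theorem give
\[
\frac\kappa4\int\tilde m\,d\lambda\le C\int\tilde m\,d|R|+\int\tilde m|w|\,dy,\qquad\tilde m(y):=\int m(x)\eta_{s(x)}(x-y)dx.
\]
We also have $\int\tilde m\,dy=1$.

If $|x-y|\le s(x)$, then $\frac23s(y)\le s(x)\le2s(y)$. If $|x-y|\le s(y)/4$, then $|x-y|\le s(x)/2$. Hence $c\,m(y,s(y)/4)\le\tilde m(y)\le Cm(y,2s(y))$. By Lemma \ref{doub}, $\tilde m$ is comparable to $m_\delta$, and the proof is complete.
\end{proof}

We now look for a function $\delta$ such that $m_\delta\le N$ everywhere, while $m_\delta$ is of order $N$ on a substantial part of $\{m>N\}$. The measure $\lambda$ need not be doubling, so we measure this part on hypersurfaces. Fix a unit vector $e$ and write $y=(y',y_d)\in e^\perp\times\R$. A \emph{flat graph} is the graph of a $\frac12$-Lipschitz function on $e^\perp$. If $d=1$, it is a single point.

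\begin{lemma}\label{stop}
Let $m\in\cM$ and $N\ge C$. There is a $2$-Lipschitz function $\delta$, with $0\le\delta\le CN^{-1/d}$, which has the following properties.
\begin{description}
\item[(i)] $m_\delta\le N$ on $\R^d$.
\item[(ii)] If $S$ is a flat graph, $y\in S$ and $m(y)>N$, then there are $o\in S$ and $0<\rho\le CN^{-1/d}$ such that $|y-o|\le5\rho$ and $m_\delta\ge cN$ on $U(o,\rho/8)$.
\end{description}
\end{lemma}

\begin{proof}
Consider all pairs $(z,r)$ with $r>0$ and $m(z,r)>N$. Since $\int m=1$, we have $r\le CN^{-1/d}$. By Lemma \ref{doub}, for each pair there are points $z^\pm\in\overline U(z\pm2re,r/4)$ with
\begin{equation}\label{tip}
m(z^\pm,s)\ge cN\quad\text{for all }0<s\le3r.
\end{equation}
Define
\[
\ell^\pm(y)=\pm(z^\pm_d-y_d)-|y'-(z^\pm)'|,\qquad\delta_{z,r}=(\ell^+\wedge\ell^-)\vee0.
\]
The set $\{\delta_{z,r}>0\}$ is a double cone with tips $z^\pm$. The function $\delta_{z,r}$ is $2$-Lipschitz, $\delta_{z,r}\le3r$ and $\delta_{z,r}(z)>r$. Let $\delta$ be the supremum of all these functions, with $\delta=0$ if there is no pair.

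(i) If $m(y,\delta(y))>N$, then $m(y,r)>N$ for some $r>\delta(y)$. This gives $\delta(y)\ge\delta_{y,r}(y)>r$, a contradiction.

(ii) By (i) we have $\delta(y)>0$. Consider any pair with $\delta_{z,r}(y)>0$. Then $z^+$ lies strictly above $S$ and $z^-$ strictly below $S$. Let $o$ be the point where the segment $[z^-,z^+]$ meets $S$, and let $\rho=\min_\pm|o-z^\pm|\in(0,3r]$. Along this segment the horizontal displacement is at most $1/7$ of the vertical one. Hence
\begin{equation}\label{core}
\delta_{z,r}(o)\ge\rho/2.
\end{equation}
Suppose that $\rho=|o-z^+|$; the other case is symmetric. Since $S$ is flat,
\[
0<\delta_{z,r}(y)\le\ell^+(y)\le\big(\rho+\tfrac12|y'-o'|\big)-\big(|y'-o'|-\rho\big).
\]
So $\delta_{z,r}(y)\le2\rho$ and $|y'-o'|<4\rho$, whence $|y-o|\le5\rho$.

Among the pairs with $\delta_{z,r}(y)>0$, choose one whose $\rho$ exceeds half of the supremum of all their values of $\rho$. Then $\delta(y)\le4\rho$. By (\ref{core}) and the Lipschitz property, $\rho/4\le\delta\le15\rho$ on $U(o,\rho/8)$. Every point of this ball is within $2\rho$ of a tip. Thus (\ref{tip}) and Lemma \ref{doub}(i) give $m_\delta\ge cN$ on the ball.
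\end{proof}

\begin{proposition}\label{tight}
Let $w\in BH$, let $K$ be a compact Lebesgue null set disjoint from $\overline U(0,3)$, and let $\lambda$ be the restriction of $|D^2w|$ to $K$. Suppose that $D^2w=-\bn\bn^\top\lambda$ on $K$, with $|\bn|=1$ and $|\bn-e|\le1/10$. Then
\[
\lim_{N\to\infty}\ \sup_{m\in\cM}\lambda(m>N)=0.
\]
\end{proposition}

\begin{proof}
Take $m_j\in\cM$ and $N_j\to\infty$, and let $\delta_j$ be given by Lemma \ref{stop}. With the constant $c$ of that lemma, put
\[
v_j=(m_j)_{\delta_j}/N_j,\qquad F_j=\{v_j\ge c\},\qquad V_j=\{m_j>N_j\}.
\]
We have to show that $\lambda(V_j)\to0$.

\emph{Step 1: $\lambda(F_j)\to0$.} By Lemmas \ref{stop} and \ref{var}, $0\le v_j\le1$ and $\int v_jdy\to0$. So $\int v_jg\,dy\to0$ for each $g\in L^1(\R^d)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ near $K$ and supported in a small neighbourhood of $K$. Then $D^2(\chi w)=-\bn\bn^\top\lambda+R$, where the singular part of $R$ is $\chi I_{K^c}D^2_sw$. Lemma \ref{var} gives
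\[
\limsup_j\lambda(F_j)\le C\,|D^2_sw|(\text{supp}\,\chi\setminus K).
\]
The right side tends to $0$ as the support of $\chi$ shrinks to $K$.

\emph{Step 2: one graph.} Let $E$ be a bounded Borel subset of a flat graph $S$. We claim that
\begin{equation}\label{leaf}
\big(\cH(E\cap V_j)-C\,\cH(E\cap F_j)\big)^+\to0.
\end{equation}
We use primes for projections to $e^\perp$ and for balls in $e^\perp$, and we put $\alpha=\frac12\cdot60^{1-d}$. Let $r_j\to0$ be the upper bound for $\rho$ in Lemma \ref{stop}(ii). Let $E_j$ be the set of $y\in E$ such that $E'$ fills at least the fraction $1-\alpha$ of every ball $U'(y',r)$ with $r\le6r_j$. By Lebesgue's density theorem, $\cH(E\setminus E_j)\to0$.

For $y\in E_j\cap V_j$, take $o$ and $\rho$ from Lemma \ref{stop}(ii). The ball $U'(y',6\rho)$ contains $U'(o',\rho/10)$, and the part of $S$ over the smaller ball lies in $F_j$. So $(E\cap F_j)'$ fills at least the fraction $\alpha$ of $U'(y',6\rho)$. By Vitali's covering lemma, $\cH(E_j\cap V_j)\le C\,\cH(E\cap F_j)$. This proves (\ref{leaf}).

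\emph{Step 3.} Apply Theorem \ref{BV}(ii) to $v=e\cdot\nabla w$. On $K$ we have $Dv=-(\bn\cdot e)\bn\,\lambda$, so $\lambda/2\le|Dv|\le\lambda$ there. For a.e.\ $t$, the set $K\cap\Sigma_t$ has finite $\cH$-measure, and its normal is a.e.\ within $1/10$ of $\pm e$. Up to an $\cH$-null set, it is therefore a countable disjoint union of Borel subsets of flat graphs. We sum (\ref{leaf}) over these subsets and integrate in $t$. By dominated convergence,
\[
|Dv|(K\cap V_j)\le C\,|Dv|(K\cap F_j)+o(1).
\]
Together with Step 1, this gives $\lambda(V_j)\to0$.
\end{proof}

\begin{proposition}\label{super}
Let $\mu$ be admissible and $0<\kappa<1$. There are a Borel function $\theta>0$ and a bounded, uniformly continuous function $u\ge0$ such that, in the sense of distributions,
\[
u-L_au\ge\theta\mu\quad\text{for all }a\in\Gamma_\kappa.
\]
\end{proposition}

\begin{proof}
We may decrease $\kappa$. The class of Radon measures with the stated property is stable under translations and under passing to absolutely continuous measures. It is stable under countable sums, since we can add the functions $u$ with small positive weights. It contains Lebesgue measure, with $u=1$. By Theorem \ref{BV}(i) and inner regularity, $|D^2_sw|$ is a countable sum of translates of measures $\lambda$ as in Proposition \ref{tight}, taken for $w$ or for $-w$. So it suffices to treat such a $\lambda$.

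By Proposition \ref{tight} and Theorem \ref{yan}, there is a bounded $\theta>0$ with $M:=\sup_{m\in\cM}\int m\theta\,d\lambda<\infty$. Let $\cP_\kappa$ be the set $\cP$ corresponding to $\Gamma_\kappa$, and define
\[
u^\varepsilon(x)=\sup_{P\in\cP_\kappa}E_P\Big[\int_0^\infty e^{-t}(\theta\lambda)_\varepsilon(x+B_t)dt\Big].
\]
By Theorem \ref{EK}, $u^\varepsilon-\max_{a\in\Gamma_\kappa}L_au^\varepsilon=(\theta\lambda)_\varepsilon$. For $P\in\cP_\kappa$, set
\begin{align*}
m(x)&=E_P\Big[\int_0^\infty e^{-t}\eta_\varepsilon(x-B_t)dt\Big],\\
a(x)m(x)&=E_P\Big[\int_0^\infty e^{-t}\hat a_t\,\eta_\varepsilon(x-B_t)dt\Big].
\end{align*}
It\^o's formula for $e^{-t}\varphi*\eta_\varepsilon(B_t)$ gives (\ref{adj}) with $\pi=\eta_\varepsilon dx$. Thus $m\in\cM$, and hence $u^\varepsilon(0)\le M$.

Next let $b(x)=1-|x|^{1/2}$. For $a=\kappa I+(\kappa^{-1}-\kappa)xx^\top/|x|^2$ and $0<|x|<1$,
\[
L_ab(x)=\frac12|x|^{-3/2}\Big(\frac1{4\kappa}-\frac{(d-1)\kappa}2\Big)\ge1\ge b(x),
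\]
provided that $\kappa$ is small. The function $v=u^\varepsilon-u^\varepsilon(y)b(\cdot-y)$ is nonnegative at $y$ and on $\partial U(y,1)$. At every other point of $U(y,1)$ we have $L_av\le v$ for some $a\in\Gamma_\kappa$, so $v$ has no negative minimum. Therefore
\[
u^\varepsilon(x)\ge u^\varepsilon(y)(1-|x-y|^{1/2})\quad\text{for all }x,y.
\]
Iterating from the origin, we see that $u^\varepsilon$ is locally bounded, uniformly in $\varepsilon$. By the equation, a positive maximum of $u^\varepsilon$ is attained within distance $1$ of $K$. So the functions $u^\varepsilon$ are uniformly bounded on $\R^d$, and by the last inequality they are uniformly $\frac12$-H\"older continuous. Any locally uniform limit along a sequence $\varepsilon\to0$ is the required function.
\end{proof}

\subsection{Characterization of the admissible measures}

By a \emph{$\kappa$-It\^o process} we mean a continuous semimartingale $X$ in $\R^d$, on any filtered probability space, with $dX_t=\alpha_tdt+dM_t$, where $|\alpha_t|\le\kappa^{-1}$ and $M$ is a martingale with $d\langle M\rangle_t=a_tdt$, $a_t\in\Gamma_\kappa$. The non-degenerate $G$-It\^o processes considered in \cite[section 4.2]{HWZ} are of this kind under each $P\in\cP$, with a common $\kappa$.

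\begin{theorem}\label{main}
Assume \emph{(H)}. For a Radon measure $\mu\ge0$ on $\R^d$, the following are equivalent.
\begin{description}
\item[(i)] $\mu$ is admissible.
\item[(ii)] There is a Borel function $\theta:\R^d\to(0,1]$ such that, for every $\kappa\in(0,1)$,
\[
\sup_X\ \sup_{0<\varepsilon<1}E\Big[\int_0^T(\theta\mu)_\varepsilon(X_t)dt\Big]<\infty,
\]
where $X$ runs through all $\kappa$-It\^o processes.
\item[(iii)] There is a Borel function $\theta:\R^d\to(0,1]$ such that
\[
\liminf_{\varepsilon\to0}\E\Big[\int_0^T(\theta\mu)_\varepsilon(B_t)dt\Big]<\infty.
\]
\item[(iv)] There are $p>1$ and an increasing homogeneous $A\in\cA^p$ with $\mu\ll\nu_a$ for all $a\in\Gamma$.
\end{description}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $\kappa$, take $u$ and $\theta_\kappa$ from Proposition \ref{super}, and put $v=u*\eta_\varepsilon$. Then $v-L_av\ge(\theta_\kappa\mu)_\varepsilon\ge0$ for $a\in\Gamma_\kappa$. For a $\kappa$-It\^o process $X$, the numbers
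\[
J=E\Big[\int_0^T(v-L_{a_t}v)(X_t)dt\Big],\qquad V=E\Big[\int_0^T|\nabla v(X_t)|^2dt\Big]
\]
are finite. It\^o's formula for $v$ and for $v^2$ gives
\[
J\le C(1+V^{1/2}),\qquad V\le C(1+J+V^{1/2}),
\]
where $C$ depends only on $\kappa$, $T$ and $\|u\|_\infty$. So $J$ is bounded uniformly in $X$ and $\varepsilon$.

To obtain a single $\theta$, let $\mu_0$ be a finite measure equivalent to $\mu$. For $j\ge2$ choose $C_j>0$ with $\mu_0(C_j\theta_{1/j}<1)\le2^{-j}$. By the Borel--Cantelli lemma, $\theta=1\wedge\inf_jC_j\theta_{1/j}$ is positive $\mu$-a.e. We set $\theta=1$ on the exceptional set.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $\varepsilon_j\to0$ be a sequence along which the expectations are bounded. Choose $\chi_j\in C_c^\infty(Q;[0,1])$, equal to $1$ on each compact subset of $Q$ for large $j$. Let $u_j$ solve (\ref{hjb}) with $h=0$ and $f=-\chi_j(\theta\mu)_{\varepsilon_j}$. By Lemma \ref{split}, $u_j(0,0)$ is bounded and
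\[
-(\partial_t+L_a)u_j\ge\chi_j(\theta\mu)_{\varepsilon_j}\ge0\quad\text{for all }a\in\Gamma.
\]
It follows that $u_j\ge0$ and $E_a[u_j(t,B_t)]\le u_j(0,0)$. So a subsequence converges vaguely to a measure $u$ on $Q$ with $-(\partial_t+L_a)u\ge dt\otimes\theta\mu$. Locally, $u$ is the heat potential of a finite measure plus a smooth function. Hence $u\in L^1_{loc}(Q)$.

Integrating in $t$ against a probability density $\vartheta\in C_c^\infty(0,T)$, we obtain $\bar u,g\in L^1_{loc}(\R^d)$ with $g-L_a\bar u\ge\theta\mu$ for all $a\in\Gamma$. Thus each $L_a\bar u$ is a measure. By (H), $\bar u\in BH$, and $\mu\ll dx+|D^2\bar u|$.

(i)$\Rightarrow$(iv). Take $u$ from Proposition \ref{super}, with $\Gamma\subset\Gamma_\kappa$, and let $u_\varepsilon=u*\eta_\varepsilon$. The functionals
\begin{align*}
A^\varepsilon_t&=\int_0^t(u_\varepsilon-L_{\hat a_r}u_\varepsilon)(B_r)dr\\
&=u_\varepsilon(0)-u_\varepsilon(B_t)+\int_0^tu_\varepsilon(B_r)dr+\int_0^t\nabla u_\varepsilon(B_r)dB_r
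\end{align*}
are increasing elements of $\cA^2$, and $\E[A^\varepsilon_T]\le(2+T)\|u\|_\infty$. So $\E[\int_0^T|L_{\hat a_r}u_\varepsilon(B_r)|dr]$ is bounded in $\varepsilon$. For $v=u_\varepsilon-u_{\varepsilon'}$, It\^o's formula for $v^2$ then gives
\[
\E\Big[\int_0^T|\nabla v(B_r)|^2dr\Big]\le C\|v\|_\infty.
\]
Since $u$ is uniformly continuous, $A^\varepsilon$ converges in $\cA^2$. The limit is increasing and homogeneous, and $\nu_a=u-L_au\ge\theta\mu$.

(iv)$\Rightarrow$(i) follows from Theorem \ref{revuz}(ii).
\end{proof}

\begin{remark}\label{sum}{\upshape
The conclusion of Proposition \ref{super} is stable under countable sums and implies (ii). So a Radon measure which is a countable sum of admissible measures is admissible. The density $\theta$ cannot be omitted for $d\ge2$, even for Brownian motion and $\mu\ll dx$. Condition (H) cannot be omitted either: if $\Gamma$ is a single matrix, then (iii) holds for every finite measure with bounded Newtonian potential.}
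\end{remark}

\begin{example}{\upshape
Assume (H) and $d\ge2$. By Theorem \ref{BV}(ii), an admissible measure vanishes on each Borel set which meets every $C^1$ hypersurface in an $\cH$-null set. If $F\subset\R$ is a compact Lebesgue null set, then the product $F^d$ has this property, because a $C^1$ hypersurface is locally a graph over a coordinate hyperplane. We can choose $F$ so that $F^d$ has Hausdorff dimension $d$. Nevertheless, no increasing homogeneous functional has a Revuz measure which charges $F^d$, and $\E[\int_0^T\mu_\varepsilon(B_t)dt]\to\infty$ for every non-zero finite measure $\mu$ on $F^d$.}
\end{example}

\subsection{Lipschitz hypersurfaces}

In this subsection, $k=d-1\ge1$ and points of $\R^d$ are written as $(x,y)\in\R^k\times\R$. Let $\gamma:\R^k\to\R$ be $L$-Lipschitz. For a Borel set $E\subset\R^k$, let $\mu_E$ be the restriction of $\cH$ to the graph of $\gamma$ over $E$. The flatness numbers of $\gamma$ are
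\[
\beta(x,r)=\inf_{\ell\text{ affine}}\ r^{-k-1}\int_{U(x,r)}|\gamma-\ell|\,dx'.
\]
By Dorronsoro's theorem \cite{Dor}, $\int_0^1\beta(x,r)^2\,dr/r<\infty$ for a.e.\ $x$. Admissibility is governed by the first power.

\begin{theorem}\label{surface}
The measure $\mu_E$ is admissible if and only if
\begin{equation}\label{dini}
\int_0^1\beta(x,r)\,\frac{dr}r<\infty\quad\text{for a.e. }x\in E.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} We may assume that $E$ is bounded and that $\mu_E\ll|D^2w|$, where $w\in BH$ has compact support. Put $\tau(x',y)=|y-\gamma(x')|$ and
\begin{align*}
Z&=U(x,r)\times\{y:|y-\gamma(x)|<(L+2)r\},\\
Z^\pm&=Z\cap\{\pm(y-\gamma(x))>(L+1)r\},\\
b(x,r)&=r^{-k-1}\int_Z\tau\,d|D^2w|.
\end{align*}
On $Z$ we have $\tau\le(2L+2)r$. By Fubini's theorem,
\begin{equation}\label{bint}
\int_{\R^k}\int_0^1b(x,r)\frac{dr}r\,dx\le C\,|D^2w|(\R^d)<\infty.
\end{equation}

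Let $\ell^\pm$ be the affine function for which $v^\pm=w-\ell^\pm$ and $\nabla v^\pm$ have mean zero on $Z^\pm$. Since $\tau\ge r$ on $Z^\pm$, Poincar\'e's inequality gives
\[
\int_{Z^\pm}(|v^\pm|+r|\nabla v^\pm|)\le Cr^2|D^2w|(Z^\pm)\le Cr^{k+2}b(x,r).
\]
For a.e.\ $x'$, the function $w(x',\cdot)$ has a continuous version whose second derivative is a measure. The total variations of these measures integrate to $|\partial_y^2w|$ (see \cite[section 3.11]{AFP}). By Taylor's formula, for a.e.\ $(x',y)\in Z^\pm$,
\[
|v^\pm(x',\gamma(x'))|\le|v^\pm(x',y)|+Cr|\partial_yv^\pm(x',y)|+\int\tau(x',\cdot)\,d|\partial_y^2w(x',\cdot)|,
\]
where the last integral is taken between $\gamma(x')$ and $y$. We average over $y$, integrate over $x'$ and combine the two signs. This gives
\[
\int_{U(x,r)}|(\ell^+-\ell^-)(x',\gamma(x'))|\,dx'\le Cr^{k+1}b(x,r).
\]
Let $j(x,r)$ be the coefficient of $y$ in $\ell^+-\ell^-$. Then $|j(x,r)|\beta(x,r)\le Cb(x,r)$.

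By Theorem \ref{BV}(iii), for a.e.\ $x$, $j(x,r)$ converges as $r\to0$ to the jump of $\partial_yw$ at $(x,\gamma(x))$. Since $\mu_E\ll|D^2w|$, the jump of $\nabla w$ is non-zero for a.e.\ $x\in E$. Since $D^2w$ is symmetric, this jump is normal to the graph, so its last component is non-zero. Now (\ref{dini}) follows from (\ref{bint}).

\emph{Sufficiency.} By Remark \ref{sum}, we may assume that $E$ is compact and that the integral in (\ref{dini}) is bounded on $E$. Let $W(x,s)=\gamma*\eta_s(x)$, with the $k$-dimensional mollifier, and let $W(x,0)=\gamma(x)$. The function $W$ is Lipschitz. Since convolution with $\eta_s$ preserves affine functions,
\[
|\partial_sW(x,s)|+s|D^2_{x,s}W(x,s)|\le C\beta(x,s).
\]
Let $s(x,t)$ be the regularized distance to $E\times\{0\}$ in $\R^{k+1}$, and put $H(x,t)=W(x,s(x,t))$. Then $H$ is Lipschitz, it is smooth for $t>0$, and $H(x,0)=\gamma(x)$ on $E$.

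Let $\bar x\in E$ be a point nearest to $x$, and let $r=C_1(t+|x-\bar x|)$ with a large constant $C_1$. Then $s(x,t)$ is comparable to $r$ and $U(x,s(x,t))\subset U(\bar x,r)$. Hence $|D^2H(x,t)|\le C\beta(\bar x,r)/r$ for $t>0$. As $\beta$ is bounded, integration in $t$ shows that $D^2H$ is integrable on bounded subsets of $\{t>0\}$.

We finish with the implicit construction of a distance function used in \cite{Li}. Let $\Lambda=1+\text{Lip}(H)$. For $y>H(x,0)$, let $w(x,y)$ be the unique $t>0$ with $y=H(x,t)+\Lambda t$, and let $w=0$ elsewhere. Then $w$ is Lipschitz. On the Lipschitz domain $\{y>H(x,0)\}$,
\[
\partial_yw\ge(2\Lambda)^{-1},\qquad|D^2w(x,y)|\le C|D^2H(x,w(x,y))|.
\]
The change of variables $(x,y)\mapsto(x,w(x,y))$ is bi-Lipschitz there, so $\nabla w$ is locally in $W^{1,1}$ up to the boundary. Thus $w\in BH$, and $\partial_yw$ jumps by at least $(2\Lambda)^{-1}$ across the graph of $H(\cdot,0)$. By Theorem \ref{BV}(iii), $\mu_E\ll|D^2w|$.
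\end{proof}

Condition (\ref{dini}) holds if $\nabla\gamma$ is Dini continuous. Continuity of $\nabla\gamma$ is not enough.

\begin{example}{\upshape
Let $d=2$, assume (H), and put $\gamma_0(x)=\sum_{j\ge1}j^{-1}2^{-j}\,\text{dist}(2^jx,\mathbb Z)$. Its derivative is a Rademacher series with square summable coefficients, so $\gamma_0\in W^{1,2}_{loc}(\R)$. On a dyadic interval of length $2^{-j}$, consider the step function with values $-1,1,1,-1$ on the four quarters. It is orthogonal to affine functions and to all terms of the series except the $j$-th. So the flatness numbers of $\gamma_0$ are at least $c/j$ for $2^{-j}\le r\le2^{1-j}$, and their Dini integral diverges at every point.

By the theorems of Lusin and Whitney, there are a Lipschitz function $\gamma\in C^1(\R)$ and a compact set $E$ of positive measure such that, on $E$, $\gamma=\gamma_0$ and the maximal function of $\gamma_0'$ is bounded. Then $|\gamma-\gamma_0|\le C\,\text{dist}(\cdot,E)$. By Marcinkiewicz's theorem \cite[Chapter I]{St},
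\[
\int_{|x'-x|<1}\frac{\text{dist}(x',E)}{|x'-x|^2}\,dx'<\infty\quad\text{for a.e. }x\in E.
\]
So the Dini integral of $\gamma$ also diverges a.e.\ on $E$.

Let $S$ be the graph of $\gamma$ over $E$. It is a compact set of positive length on a $C^1$ curve. By Theorem \ref{BV}(iii) and Theorem \ref{surface}, every admissible measure vanishes on $S$. Thus no increasing homogeneous functional has a Revuz measure which charges $S$, and $\E[\int_0^T\mu_\varepsilon(B_t)dt]\to\infty$ for every non-zero finite measure $\mu$ on $S$.}
\end{example}

\end{document}
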